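\documentclass[11pt,letterpaper]{article}

\usepackage{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mms}{\textup{MMS}}
\newcommand{\efo}{\textup{EF1}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{A Simple Tight Algorithm for Online Fair Division\\ in Personalized $2$-Value Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the online allocation of indivisible goods to $n$ additive agents, each of whom regards every good as either high-valued or low-valued. \citet{ALMT25} showed that a deterministic algorithm can keep the allocation $1/(2n-1)$-\mms{} at all times, that this factor is optimal, and that the guarantee eventually rises to $1/4$. Their proof tracks a hierarchy of priority levels through the phases of their algorithm. We give a half-page proof of a stronger statement. Our algorithm has no phases and looks only at the current bundles: it hands out high-valued goods greedily, but skips any agent who holds more than twice as many goods as someone else. The analysis compares two agents at a time. It also improves the eventual guarantee to $1/3$, and shows that the allocation is always $1/2$-\efo, which is optimal and, to our knowledge, was known only for two agents.
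\end{abstract}

\section{Introduction}

Fair division asks how to share resources among agents who disagree about their worth. In many applications, such as running a food bank, the resources appear one by one and each must be given away at once \citep{AAGW15}. For general additive valuations, no deterministic algorithm can then guarantee any approximation of \emph{maximin share fairness} (\mms) or of \emph{envy-freeness up to one good} (\efo) \citep{HPPZ19,ZBW23}. Three possible values per agent already cause this failure \citep{WW26}.

With two values per agent the picture changes. The main theorem of \citet{ALMT25}, restated as Theorem~\ref{thm:original} below, gives every agent a steady supply both of goods and of high-valued goods. It leads to the optimal factor of $1/(2n-1)$ for \mms. Their algorithm, Deferred-Priority, runs in phases, treats the first phase specially, and keeps two priority counters per agent. Its analysis controls the level sets of one counter by two separate inductions, one on the number of agents and one on time. The \mms{} bound then follows by a case analysis. Here we show that none of this is needed.
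\medskip

\noindent\textbf{Contribution and Technical Considerations.}
We use the following rule. \emph{Ignore the agents who hold more than twice as many goods as someone else. If the new good is high-valued for some remaining agent, give it to such an agent with the fewest high-valued goods; otherwise give it to an agent with the fewest goods. Break all ties by index.} Our results are as follows.
\begin{itemize}[leftmargin=20pt,itemsep=3pt]
\item The rule meets all three guarantees of the main theorem of \citet{ALMT25}, and it secures one out of every $2n-1$ high-valued goods instead of one out of every $3n-2$ (Theorem~\ref{thm:main}).
\item The allocation is always $1/(2n-1)$-\mms{} and $1/2$-\efo. An agent who has seen $n$ high-valued goods gets $1/3$ of its maximin share from then on, instead of $1/4$ (Corollary~\ref{cor:fair}).
\item For completeness, we also shorten the proof of the matching impossibility result (Theorem~\ref{thm:lower}) and the analysis of Deferred-Priority itself (Proposition~\ref{prop:dp}).
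\end{itemize}
The new proof is contained in Section~\ref{sec:main} and uses nothing from Sections~\ref{sec:lower} and~\ref{sec:dp}. Its point is to replace a condition on all agents at once by a condition on pairs: in the eyes of agent $i$, nobody ever holds more than twice what $i$ holds, plus one. This is true when we count all goods, and also when we count only those that are high-valued for $i$. Summing over the other $n-1$ agents produces the constant $2n-1=1+2(n-1)$.
\medskip

\noindent\textbf{Further Related Work.}
Our rule combines two existing ideas. Serving the worst-off agent among those who like the good is the Balanced Like mechanism of \citet{AAGW15} for binary valuations. Temporarily excluding well-served agents, so that the others can catch up, comes from Deferred-Priority. What we add is the cap on bundle sizes and the pairwise analysis. The other work closest to ours is that of \citet{WW26}, who obtain $1/2$-\efo{} and $1/3$-\mms{} for two agents by an envy-graph procedure and leave the case of more agents open. The step from approximate \efo{} to approximate \mms{} is standard \citep{ABM18}; we include its short proof.

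Other recent works give the algorithm more power, such as information about future goods \citep{NPT25}, a reordering buffer \citep{AGMP26}, or limited reassignment \citep{HT26}. We use none of these. We are not aware of an earlier simplification of the proof of \citet{ALMT25}.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents. Goods $g_1,g_2,\dots$ arrive in this order, and their number is unknown. Good $g_t$ is revealed at time step $t$ and must be irrevocably given to an agent during that step. We write $A_i^t$ for the bundle of agent $i$ at the end of step $t$, or $A_i$ when the time is clear.

\begin{definition}[Personalized $2$-Value Instances]
Each agent $i$ has an additive valuation $v_i$ and two numbers $\alpha_i\ge\beta_i\ge0$, with $v_i(g)\in\{\alpha_i,\beta_i\}$ for every good $g$. A good is \emph{high} for $i$ if $v_i(g)=\alpha_i$, and \emph{low} for $i$ otherwise. The set of goods that are high for $i$ is denoted by $H_i$.
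\end{definition}

As in \citet{ALMT25}, the algorithm can tell for whom an arriving good is high. We let $n_h(i,t)=|H_i\cap\{g_1,\dots,g_t\}|$ be the number of high goods that $i$ has seen by time $t$. The \emph{maximin share} $\mu_i(t)$ is the largest $x$ such that $\{g_1,\dots,g_t\}$ can be split into $n$ possibly empty parts, each worth at least $x$ to $i$. The fairness notions below go back to \citet{LMMS04} and \citet{Budish11}, and their temporal versions to \citet{ELLNT24} and \citet{CES25}.

\begin{definition}[$\rho$-\mms, $\rho$-\efo, Temporal Fairness]
The allocation at time $t$ is \emph{$\rho$-\mms} if $v_i(A_i)\ge\rho\,\mu_i(t)$ for all $i$. It is \emph{$\rho$-\efo} if, for all $i\ne j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\rho\, v_i(A_j\setminus\{g\})$. We add the word \emph{temporal} when the property holds for every $t$.
\end{definition}

The result that we reprove is the following.

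\begin{theorem}[{\citealp[Theorem 4.1]{ALMT25}}]\label{thm:original}
There is a deterministic online algorithm for personalized $2$-value instances such that, for every agent $i$ and time $t$:
\begin{enumerate}[leftmargin=20pt,itemsep=2pt]
\item $|A_i^t|\le1$ if $t\le n$; in particular, $|A_i^n|=1$.
\item $|A_i^t\cap H_i|\ge\lfloor n_h(i,t)/(3n-2)\rfloor$, and $|A_i^t\cap H_i|\ge1$ if $n_h(i,t)\ge n$.
\item $|A_i^t|\ge\lfloor (t-n)/(2n-1)\rfloor+1$ if $t\ge n$.
\end{enumerate}
\end{theorem}

\section{The Factor $1/(2n-1)$ Cannot Be Improved}\label{sec:lower}

We first recall why $1/(2n-1)$ is the right target. The construction is essentially that of \citet{ALMT25}, with the pigeonhole principle in place of their induction and case distinction.

\begin{theorem}[{\citealp[Theorem 3.2]{ALMT25}}]\label{thm:lower}
For $\rho>1/(2n-1)$, no deterministic algorithm is $\rho$-temporal-\mms, even if all agents have the same two values.
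\end{theorem}

\begin{proof}
Suppose that some algorithm is. We use the values $1$ and $6n^2$, and fewer than $3n$ goods. Call an agent \emph{waiting} if it holds no good that is high for it. A waiting agent cannot have seen $n$ high goods, since its value would be below $3n$ and its maximin share at least $6n^2$.

Let each of the first $n$ goods be high exactly for the agents who already hold a good. All maximin shares are positive at time $n$, so everyone gets one of these goods. Rename the agents so that $i$ gets $g_i$. Then $i$ is waiting and has seen $n-i$ high goods. Next, send $n-1$ goods that are low for everyone, and let $k$ be an agent who gets none of them.

Now send $n-k$ goods that are high exactly for agents $k+1,\dots,n$. If $k$ gets one of them, say the $q$-th, stop there. One of the agents $k+1,\dots,k+q$ is then still waiting. This agent and agents $1,\dots,k$ are $k+1$ waiting agents who have each seen at least $n-k$ high goods. After $k$ further goods that are high for everyone, one of them is waiting and has seen at least $n$, which is impossible. So $k$ gets none of the $n-k$ goods.

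Finally, send $k-1$ goods that are high for everyone. Each of the agents $1,\dots,k-1$ has now seen at least $n$ high goods, so these agents must take all $k-1$. Agent $k$ holds only $g_k$, of value $1$, but it has seen $n-1$ high and $2n-1$ low goods. Its maximin share is $2n-1$, a contradiction.
\end{proof}

\section{A Tight Algorithm Without Phases}\label{sec:main}

For the current allocation, write
\[
a_i=|A_i|\,,\qquad h_i=|A_i\cap H_i|\,,\qquad s=\min_{i\in N}a_i\,,
\]
and call agent $i$ \emph{capped} if $a_i>2s$. Algorithm~\ref{alg:cg} favors agents with few high goods, while the cap protects agents with few goods overall.

\begin{algorithm}[ht]
\caption{Capped-Greedy \quad{\small(Bundles start empty; all ties go to the smallest index.)}}
\label{alg:cg}
\begin{algorithmic}[1]
\State \textbf{upon the arrival of a good $g$:}
\State $p\gets$ the agent with the smallest $a_i$ \Comment{Thus $a_p=s$.}
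\State $C\gets\{i\in N : g\in H_i \text{ and } i \text{ is not capped}\}$
\If{$C\ne\emptyset$} give $g$ to the agent of $C$ with the smallest $h_i$
\Else{} give $g$ to $p$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Under Algorithm~\ref{alg:cg}, no agent gets two of the first $n$ goods, and for every agent $i$ and time $t$,
\[
|A_i^t\cap H_i|\ \ge\ \Big\lfloor\frac{n_h(i,t)-n}{2n-1}\Big\rfloor+1
\qquad\text{and}\qquad
|A_i^t|\ \ge\ \Big\lfloor\frac{t-n}{2n-1}\Big\rfloor+1\,.
\]
In particular, Theorem~\ref{thm:original} holds.
\end{theorem}

Everything follows from one lemma, which we prove in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:pair}
At all times, any two agents $i\ne j$ satisfy $|A_j|\le 2a_i+1$ and $|A_j\cap H_i|\le 2h_i+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If an agent held two goods at a time $t\le n$, another would hold none, contrary to Lemma~\ref{lem:pair}. Summing the lemma over $j\ne i$ and adding the goods of $i$ gives
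\begin{equation}\label{eq:sum}
n_h(i,t)\le(2n-1)h_i+n-1\qquad\text{and}\qquad t\le(2n-1)a_i+n-1\,.
\end{equation}
As $h_i$ and $a_i$ are integers, these are the claimed bounds. The first bound is at least $1$ when $n_h(i,t)\ge n$, and it equals $\lfloor (n_h(i,t)+n-1)/(2n-1)\rfloor\ge\lfloor n_h(i,t)/(3n-2)\rfloor$.
\end{proof}

The fairness guarantees are just as direct. They strengthen Corollaries 4.4 and 4.5 of \citet{ALMT25}.

\begin{corollary}\label{cor:fair}
Algorithm~\ref{alg:cg} is $1/2$-temporal-\efo{} and $1/(2n-1)$-temporal-\mms. Moreover:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=25pt,itemsep=2pt]
\item if $n_h(i,t)\ge n$, then $v_i(A_i^t)\ge v_i(\{g_1,\dots,g_t\})/(3n-2)\ge\mu_i(t)/3$;
\item if $\beta_i\in\{0,\alpha_i\}$, then $v_i(A_i^t)\ge\mu_i(t)/2$ for all $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $i$ and $t$. From each nonempty $A_j$ with $j\ne i$, remove a good that $i$ values most. By Lemma~\ref{lem:pair}, what remains of $A_j$ has at most $2a_i$ goods, of which at most $2h_i$ are high for $i$. Since
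\[
v_i(X)=\beta_i|X|+(\alpha_i-\beta_i)|X\cap H_i|
\]
for every set $X$, this remainder is worth at most $2v_i(A_i)$ to $i$. Hence the allocation is $1/2$-\efo.

The goods that were not removed are worth at most $(2n-1)v_i(A_i)$ in total. We removed at most $n-1$ goods, so every partition into $n$ parts has a part that avoids them all. Thus $\mu_i(t)\le(2n-1)v_i(A_i)$.

In (a) we have $h_i\ge1$, so each removed good is worth at most $v_i(A_i)$. Therefore $n\mu_i(t)\le v_i(\{g_1,\dots,g_t\})\le(3n-2)v_i(A_i)$. In (b) only high goods have value, and \eqref{eq:sum} gives $n_h(i,t)<n(2h_i+1)$. So $\mu_i(t)=\alpha_i\lfloor n_h(i,t)/n\rfloor\le2\alpha_ih_i=2v_i(A_i)$.
\end{proof}

The same removal argument shows that $\rho$-\efo{} implies $\rho/(\rho+n-1)$-\mms. By Theorem~\ref{thm:lower}, the factor $1/2$ is therefore also optimal for every $n\ge2$.

\subsection{Proving Lemma~\ref{lem:pair}}\label{sec:lemma}

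Agent $i$ can lose a high good to $j$ either by being outranked in $C$ or by being capped. The tie-breaking balances these two risks: a smaller index wins ties in $C$, but is also the first to be handed low goods, which count towards the cap. We record this with the indicator $\ind{i<j}$, noting that $\ind{i<j}+\ind{j<i}=1$ for $i\ne j$.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
The numbers $a_i$ and $h_i$ never decrease. So it suffices to check each upper bound on a count of goods at the steps where that count grows. Within a step, $p$, $s$, $C$ and being capped refer to the moment just before the good is allocated.

Neither $p$ nor any member of $C$ is capped, so the recipient of a good ends the step with at most $2s+1$ goods. This proves the first inequality.

Agent $i$ receives a low good only when $i=p$, and at that moment $a_i\le a_j-\ind{j<i}$ for all $j\ne i$. Hence $i$ always holds at most $a_j+\ind{i<j}$ low goods. A capped agent $i$ differs from $p$ and holds at least $2s+1$ goods, of which at most $s+\ind{i<p}$ are low. Thus
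\begin{equation}\label{eq:capped}
s+1\le h_i+\ind{i<p}\qquad\text{whenever $i$ is capped.}
\end{equation}

Fix $i\ne j$, and let $y$ count the goods of $A_j$ that are high for $i$ and low for $j$. When $y$ grows, $C$ is empty, so $j=p$ and $i$ is capped. The new value of $y$ is at most $s+1$, so by \eqref{eq:capped} we always have
\begin{equation}\label{eq:y}
y\le h_i+\ind{i<j}\,.
\end{equation}

Now consider a step in which $j$ receives a good of $H_i$. If $i$ is capped, then $s\le h_i$ by \eqref{eq:capped}, and $j$ ends the step with at most $2s+1\le2h_i+1$ goods altogether. Otherwise $i\in C$, and $j$ was chosen over $i$. So $h_j\le h_i-\ind{i<j}$ before the step, and after it \eqref{eq:y} gives
\[
|A_j\cap H_i|\ \le\ h_j+y\ \le\ (h_i+1-\ind{i<j})+(h_i+\ind{i<j})\ =\ 2h_i+1\,.\qedhere
\]
\end{proof}

\section{Revisiting Deferred-Priority}\label{sec:dp}

\citet{ALMT25} state Theorem~\ref{thm:original} for their own algorithm. To cover that form of the statement as well, we give a short direct analysis of it. The invariant \eqref{eq:hall} and the inductive step are theirs, in condensed form. The new part is the base case, where a counting argument replaces their induction on the number of agents.

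Deferred-Priority runs in phases $0,1,2,\dots$, and all agents are \emph{active} when a phase starts. Agent $i$ has a counter $D_i$, initially $n$, and a counter $L_i$, set to $2n-1$ at the start of each phase. (These are $H[i]$ and $L[i]$ in the original.) When $g_t$ arrives, each agent $i$ lowers $D_i$ by one if $g_t\in H_i$, and lowers $L_i$ by one otherwise. Then, with ties broken by index:
\begin{itemize}[leftmargin=20pt,itemsep=2pt]
\item If $g_t$ is high for some active agent, such an agent $j$ with the smallest $D_j$ \emph{wins} it, adds $3n-2$ to $D_j$, and becomes inactive.
\item Otherwise the active agent $j$ with the smallest $L_j$ takes $g_t$ as a \emph{filler} and sets $L_j=2n+t$. In phase $0$ only, $j$ becomes inactive.
\end{itemize}
Phase $0$ lasts $n$ steps. A later phase ends once it contains $n$ wins or $n$ fillers, so it lasts at most $2n-1$ steps.

\begin{proposition}\label{prop:dp}
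Deferred-Priority satisfies all three parts of Theorem~\ref{thm:original}.
\end{proposition}

\begin{proof}
Part 1 is immediate. For part 3, it suffices that every completed later phase serves everyone. Suppose that $i$ gets nothing in such a phase. Then $i$ stays active and the phase has fewer than $n$ wins. When an agent $j$ takes a filler at time $t$, we have $L_j-L_i\ge t+1>n$. This gap shrinks only at goods that are high for $i$, by at most one each time, and all such goods are wins. So $j$ takes no second filler. The phase then has fewer than $n$ fillers too, a contradiction.

At the end of step $t$ we have $D_i=n+(3n-2)h_i-n_h(i,t)$, so part 2 follows if $D_i\ge1$ at the end of every step. This is clear for $t<n$. For $t\ge n$ it is the case $k=0$ of the following claim, which we prove by induction on $t$:
\begin{equation}\label{eq:hall}
\text{for } 0\le k<n, \text{ at most $k$ agents have } D_i\le k \text{ at the end of step } t.
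\end{equation}
Suppose that a set $T$ of $k+1$ agents violates \eqref{eq:hall}.

\smallskip
\noindent\underline{\textbf{Case 1:} $t=n$.} Winners have $D_i\ge3n-2\ge n$, so all members of $T$ took fillers. The last of them to be served was active when each of these $k+1$ fillers arrived, so they are all low for it. Its counter is thus at least $k+1$, a contradiction.

\smallskip
\noindent\underline{\textbf{Case 2:} $t>n$.} By induction, an agent who has won in the phase of step $t$ had $D_i\ge3n-2$ just after winning. At most $2n-2$ steps have passed since, so it still has $D_i\ge n$. Hence all members of $T$ are active in step $t$, and none of them wins $g_t$. If $g_t$ is low for all of them, then $T$ violated \eqref{eq:hall} at time $t-1$. Otherwise $g_t$ is won by some $j\notin T$ whose lowered counter was at most $k$. Then the $k+2$ agents of $T\cup\{j\}$ had counters at most $k+1$ at time $t-1$. This contradicts \eqref{eq:hall} if $k+1<n$, and is impossible if $k+1=n$.
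\end{proof}

\section{Discussion and Open Questions}

For personalized $2$-value instances, the optimal temporal \mms{} guarantee is a consequence of the optimal temporal \efo{} guarantee, and a greedy rule with a cap attains both. We do not know how far the eventual factor of $1/3$ can be raised while keeping $1/(2n-1)$ at every step. It would also be interesting to see whether a cap of this kind gives tight bounds for chores with any number of agents; \citet{WW26} treat the case of two agents.

\end{document}
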